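\documentclass{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{{\mathbb C}{\mathbb P}^2}
\newcommand{\CPb}{\overline{{\mathbb C}{\mathbb P}}{}^2}
\newcommand{\B}{\mathcal B}
\newcommand{\Coll}{\mathcal C}

\begin{document}

\title{The genus function of small exotic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal genus of every class of non-negative square in the infinite families of exotic $\CP\#2\CPb$'s and $\CP\#3\CPb$'s given by the constructions of Akhmedov--Park and Baldridge--Kirk. For a class of negative square we determine it up to an error linear in the square. This proves two conjectures of Stipsicz and Szab\'o on the non-negative cone; we also disprove a third one. The main tool is a cut-and-paste substitute for reflection in a surface of square $-1$ and positive genus.
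\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a closed, oriented, smooth four-manifold. For $\alpha\in H_2(X;\Z)$, let $g_X(\alpha)$ denote the smallest genus of a connected, oriented, smoothly embedded surface in the class $\alpha$.

For small rational surfaces this \emph{genus function} is known on all classes of non-negative square, by work of Kronheimer--Mrowka \cite{KM}, Ruberman \cite{Rub} and Li--Li \cite{LL1}. The adjunction inequality gives the lower bound. The upper bound depends on a large diffeomorphism group: reflections in embedded spheres \cite{Wall} move any such class to one represented by a complex curve. Hamilton's results on elliptic surfaces \cite{Ham} also rest on diffeomorphisms. See \cite{DHL, DL} for further results.

Stipsicz and Szab\'o \cite{SS} began the study of the same problem for the exotic $\CP\#2\CPb$ of Akhmedov and Park \cite{AP} and the exotic $\CP\#3\CPb$ of Baldridge and Kirk \cite{BK}. These symplectic manifolds are the first members of infinite families of pairwise non-diffeomorphic manifolds. As in \cite{SS}, we denote the two families by $Z_n$ and $V_n$ ($n\geq1$). Each of these manifolds has exactly two Seiberg--Witten basic classes $\pm K$, with $K^2=7$ for $Z_n$ and $K^2=6$ for $V_n$. (We identify homology and cohomology by Poincar\'e duality.) Since $K^\perp$ is definite, diffeomorphisms act on homology through a finite group, so the method used for rational surfaces is not available.

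In \cite{SS} the genus function is computed on a cone spanned by three classes of square zero, and estimated on a few further classes. Our main result is the following.

\begin{thm}\label{thm:main}
Let $X$ be one of the manifolds $Z_n$ or $V_n$. For every non-zero class $\alpha\in H_2(X;\Z)$ with $\alpha^2\geq0$ we have
\begin{equation}\label{eq:main}
g_X(\alpha)=1+\tfrac12\big(\alpha^2+|K\cdot\alpha|\big).
\end{equation}
\end{thm}

To our knowledge, the genus function was not previously known on the whole non-negative cone of any exotic $\CP\#2\CPb$ or $\CP\#3\CPb$. In the symplectic case $n=1$, Taubes' theory provides genus minimizing surfaces when $\alpha^2$ is large compared to $|K\cdot\alpha|$, see \cite{LL2}. However, among the classes of any fixed square, all but finitely many have $\alpha^2<|K\cdot\alpha|$. For these the space of pseudo-holomorphic curves has negative expected dimension.

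For the remaining classes the formula holds up to an error which depends only on the square.

\begin{thm}\label{thm:negative}
There is a constant $\Lambda$ such that for each of the manifolds $X=Z_n, V_n$ and every class $\alpha$ with $\alpha^2<0$,
\[
|K\cdot\alpha|-|\alpha^2|\ \leq\ 2g_X(\alpha)\ \leq\ |K\cdot\alpha|+\Lambda|\alpha^2| .
\]
In $V_n$, Formula~\eqref{eq:main} also holds for every class of square $-1$.
\end{thm}

A term linear in $|\alpha^2|$ is necessary in the upper bound, see Remark~\ref{rem:rokhlin}.

It is conjectured in \cite[Conjectures~5.5 and~6.2]{SS} that within each of the two families the genus functions agree under an isometry of the intersection forms. Our theorems give:

\begin{cor}\label{cor:equiv}
For all $n,k\geq1$ there is an isometry $f\colon H_2(Z_n;\Z)\to H_2(Z_k;\Z)$ such that $g_{Z_k}(f(\alpha))=g_{Z_n}(\alpha)$ whenever $\alpha^2\geq0$, and such that the two genera differ by at most $\frac12(\Lambda+1)|\alpha^2|$ otherwise. The same holds for $V_n$ and $V_k$.
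\end{cor}

The conjectured equality on all classes of negative square remains open. Another prediction, \cite[Conjecture~5.4]{SS}, says that $Z_1$ has no homologically essential embedded sphere or torus. We do not settle the case of spheres, but the conjecture fails for tori:

\begin{prop}\label{prop:tori}
Every $Z_n$ contains two embedded tori of square $-1$, in different homology classes.
\end{prop}

These tori are the starting point of the proof: they take over the role played by the exceptional spheres of a rational surface. By a \emph{$(-1)$-configuration} in an oriented four-manifold we mean closed, connected, oriented, embedded surfaces $D_1,\dots,D_r$ of square $-1$ and of genus $g_i\geq1$, with the following intersections. Any two of them are either disjoint or meet transversely in a single positive point, and no three have a common point. The intersection points are the \emph{nodes}, and two surfaces which meet are \emph{neighbours}. Let
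\[
R_i(\alpha)=\alpha+2(\alpha\cdot D_i)D_i
\]
be the reflection in the class of $D_i$. In our examples $R_i$ is not induced by a diffeomorphism. We show that it can nevertheless be applied to surfaces, and that this operation can be iterated.

\begin{thm}\label{thm:reflection}
Let $D_1,\dots,D_r$ be a $(-1)$-configuration, and let $\Sigma$ be a closed, connected, oriented, embedded surface meeting each $D_i$ transversely and positively. Put $\alpha_0=[\Sigma]$ and $\alpha_t=R_{i_t}(\alpha_{t-1})$ for $t=1,\dots,\ell$. Suppose that all the numbers $m_t=\alpha_{t-1}\cdot D_{i_t}$ are positive. Then $\alpha_\ell$ is represented by a connected embedded surface of genus
\[
g(\Sigma)+\sum_{t=1}^{\ell} m_t(2g_{i_t}-1).
\]
\end{thm}

If $K\cdot D_i=2g_i-1$, this increase in genus is exactly the increase in the adjunction bound. The first step of our construction joins two sheets by braiding them along a handle. The same device is used for the single class $B+D$ in \cite[Section~5]{SS}, and braided tori appear already in \cite{AP}. The main new point is the iteration. A reflection in $D_i$ creates negative intersections with $D_i$, and we show that a later reflection in any neighbour of $D_i$ allows all of them to be removed by an isotopy.

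\subsection{Tools used in the proofs}
All surfaces are smooth and oriented. For manifolds with $b_1=0$, $b_2^+=1$ and $b_2^-\leq9$, Seiberg--Witten invariants are taken with small perturbations. A basic class $c$ satisfies $c^2\geq2\chi+3\sigma$, and the manifold has \emph{simple type} if equality always holds. We use the following form of the adjunction inequality, see \cite{KM, OSz} and \cite[Theorem~1.7]{SS}.

\begin{thm}\label{thm:adj}
Suppose that $b_1(X)=0$, $b_2^+(X)=1$, $b_2^-(X)\leq8$, and that $c$ is a basic class of $X$. Let $\Sigma\subset X$ be a connected embedded surface of positive genus in a non-torsion class. If $[\Sigma]^2\geq0$, or if $X$ has simple type, then
\[
2g(\Sigma)-2\geq[\Sigma]^2+|c\cdot[\Sigma]| .
\]
\end{thm}

Besides their construction, we use only two facts about $Z_n$ and $V_n$: their homeomorphism types, and that their Seiberg--Witten invariants are non-trivial. For these see \cite{AP, BK, FPS} and \cite[Sections~5 and~6]{SS}.

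We also use the light cone lemma. When $b_2^+=1$ and $K^2>0$, the non-zero real classes with $\alpha^2\geq0$ form two cones, distinguished by the sign of $K\cdot\alpha\neq0$. The \emph{forward cone} is the one on which this sign is positive. Two of its elements pair positively unless they are proportional and of square zero. Each $R_i$ fixes a class of positive square, and therefore preserves the forward cone.

Theorem~\ref{thm:reflection} is proved in Section~\ref{sec:reflection}. In Sections~\ref{sec:AP} and~\ref{sec:BK} we find a triangle of $(-1)$-surfaces in $Z_n$ and a hexagon of $(-1)$-tori in $V_n$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:nonneg}, and Theorem~\ref{thm:negative} in Section~\ref{sec:neg}.

\section{Reflections in $(-1)$-surfaces}\label{sec:reflection}

Fix a $(-1)$-configuration $D_1,\dots,D_r$. In this section $\Sigma$ is a closed, connected, embedded surface which is transverse to every $D_i$ and misses the nodes. The next definition describes the negative intersections created by a reflection. Set $\eta=\frac1{40}$.

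\begin{defn}\label{def:follow}
A \emph{box} for $D_i$ is an embedded copy $\B_i$ of $U_i\times\{|y|\leq1\}$, with positively oriented complex coordinates $(x,y)$, such that:
\begin{itemize}
\item $U_i=U_i\times\{0\}=D_i\cap\B_i$ is a closed disk, oriented by $x$, whose interior contains all the nodes on $D_i$;
\item each neighbour of $D_i$ meets $\B_i$ in the disk $\{x=a\}$ over its node $a$, and the other surfaces of the configuration miss $\B_i$.
\end{itemize}
We say that $\Sigma$ \emph{follows} $D_i$ in $\B_i$ if $\Sigma\cap D_i\subset\B_i$, and $\Sigma\cap\B_i$ is a non-empty finite union of graphs
\[
y=\varphi(x)+c_k,\qquad |c_k|<\eta/4 ,
\]
with distinct constants $c_k$. Here $\varphi\colon U_i\to\C$ is smooth, is constant near each node, and satisfies $|\varphi|\leq2\eta$. Moreover, $\{|\varphi|<\eta\}$ is an open disk whose closure misses $\partial U_i$ and the nodes, and $\varphi$ maps it onto $\{|y|<\eta\}$ by an orientation reversing diffeomorphism.

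A \emph{marking} of $\Sigma$ is a set $I$ of indices, together with pairwise disjoint boxes $\B_i$ ($i\in I$) in which $\Sigma$ follows $D_i$.
\end{defn}

Each of the graphs meets $D_i$ in one negative point, and meets each neighbour of $D_i$ in one positive point. In particular $[\Sigma]\cdot D_i<0$ for $i\in I$. Since the boxes are disjoint, no two of the surfaces $D_i$ with $i\in I$ are neighbours.

\begin{prop}\label{prop:step}
Suppose that $\Sigma$ is marked by $I$, and that it meets $D_j$ in $m>0$ points, all positive. Then there is a connected embedded surface $\Sigma'$ with the following properties.
\begin{enumerate}
\item $[\Sigma']=R_j[\Sigma]$ and $g(\Sigma')=g(\Sigma)+m(2g_j-1)$.
\item $\Sigma'$ is marked by a new box $\B_j$, together with those boxes $\B_i$, $i\in I$, for which $D_i$ is not a neighbour of $D_j$.
\item If $i\in I$ and $D_i$ is a neighbour of $D_j$, then $\Sigma'$ meets $D_i$ only positively.
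\item If $l\notin I\cup\{j\}$, then the points of $\Sigma\cap D_l$ remain, with their signs, and lie outside $\B_j$. If $D_l$ is not a neighbour of $D_j$, there are no new points on $D_l$. If it is, there are $2m$ new points, all positive; $m$ of them lie in $\B_j$ and the others lie in no box of the new marking.
\end{enumerate}
\end{prop}

\begin{proof}
Write $D=D_j$, let $L\to D$ be its normal bundle, and put $\delta=\eta/4$. We will replace $m$ fibers of $L$ by $m$ disjoint, once punctured double covers of $D$.

\smallskip
\emph{Step 1: the model away from a disk.}
Let $U=\{|w|\leq1\}$ be a closed disk in an oriented chart $w$ of $D$, and let $z$ be a fiber coordinate on $L$ over this chart. Put $D^\circ=D\setminus\operatorname{int}U$. As $L$ has degree $-1$, it has a nowhere zero section $s$ over $D^\circ$ which is given by $z=1/w$ near $\partial U$.

Since $g_j\geq1$, there is a map $\theta\colon D^\circ\to S^1$ which equals $1$ near the boundary and is onto on $\pi_1$. Then
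\[
E=\{(p,\zeta)\in D^\circ\times S^1\mid \zeta^2=\theta(p)\}
\]
is a connected double cover of $D^\circ$. It has two boundary circles $\partial_\pm E$, on which $\zeta=\pm1$. The function
\[
u=\tfrac12\big((1+\delta)+(1-\delta)\zeta\big)
\]
on $E$ is nowhere zero and takes different values on the two points over any $p$. It equals $1$ near $\partial_+E$ and $\delta$ near $\partial_-E$.

Choose a nowhere zero function $v\colon E\to\C$ with $v=1/w$ near $\partial_+E$ and $v=w$ near $\partial_-E$. This is possible because $E$ is connected and the two winding numbers add up to zero. Let $\kappa$ be a cutoff function supported in a collar of $\partial_+E$ and equal to $1$ near $\partial_+E$. For small $\xi\in\C$ put
\[
h_\xi=u+\frac{\xi v}{1-\kappa\xi/w}.
\]
We have $h_0=u$, and $\partial h_\xi/\partial\xi=v$ at $\xi=0$. Hence there is a positive $\xi_0<\eta/16$ such that the two-valued sections $h_\xi s$, $|\xi|\leq\xi_0$, are pairwise disjoint embedded copies of $E$ which miss the zero section. Near $\partial U$ the two sheets of $h_\xi s$ are
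\begin{equation}\label{eq:sheets}
z=\frac1{w-\xi}\qquad\text{and}\qquad z=\frac\delta w+\xi .
\end{equation}

\smallskip
\emph{Step 2: coordinates.}
Let $J\subset I$ consist of those $i\in I$ for which $D_i$ is a neighbour of $D$. Move the data of Step~1 by an orientation preserving diffeomorphism of $D$. We can thereby arrange that the nodes on $D$, the points $w_1,\dots,w_m$ of $\Sigma\cap D$, and the disjoint disks $\B_i\cap D$ ($i\in J$) all lie in $\{|w|<\xi_0\}$. By the disk theorem we can also arrange that
\begin{equation}\label{eq:coord}
w=b_i+\lambda y\quad\text{on }\B_i\cap D,
\end{equation}
with constants $b_i\in\C$ and $0<\lambda<1$.

Identify a thin tubular neighbourhood $N$ of $D$ with a disk bundle in $L$, given over $U$ by $|z|\leq\rho$. We choose the identification so that:
\begin{itemize}
\item $\Sigma$ and the neighbours of $D$ meet $N$ in fibers, while the other surfaces of the configuration and the boxes $\B_i$, $i\in I\setminus J$, miss $N$;
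\item for $i\in J$, with $a$ the $x$-coordinate of the node $D_i\cap D$, we have $N\cap\B_i=\{|x-a|\leq\rho\}$, and on this set $z=x-a$, Equation~\eqref{eq:coord} holds, and $\varphi$ is constant.
\end{itemize}

The function $\delta/w$ has winding number $-1$ on $\partial U$. So we can choose $\varphi_0\colon U\to\C$ which equals $\delta/w$ near $\partial U$, and for which $4\varphi_0$ satisfies the conditions imposed on $\varphi$ in Definition~\ref{def:follow}.

\smallskip
\emph{Step 3: the new surface.}
Let $\beta\colon[0,\infty)\to[0,1]$ be a cutoff function which is $1$ on $[0,\rho/2]$ and $0$ on $[3\rho/4,\infty)$. For $\xi\in\{w_1,\dots,w_m\}$ and small $\epsilon>0$, consider the surfaces
\[
P_\xi=\Big\{w=\xi+\frac{\epsilon\beta(|z|)}{z},\ z\neq0\Big\},\qquad
Q_\xi=\big\{z=\epsilon(\varphi_0(w)+\xi)\big\}
\]
in $N|_U$. The $P_\xi$ are pairwise disjoint, and so are the $Q_\xi$. We have $|z|>\epsilon/2$ on $P_\xi$ and $|z|<\epsilon/4$ on $Q_\xi$. By \eqref{eq:sheets}, the pieces $P_\xi$, $Q_\xi$ and $\epsilon h_\xi s$ fit together to form a connected, oriented surface $F_\xi$, and these $m$ surfaces are embedded and disjoint.

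Near $\partial N$ the surface $F_\xi$ agrees with the oriented fiber over $\xi$. It has degree $2$ over $D$ and Euler characteristic $2\chi(D)-1$, so its genus is $2g_j-1$. Replace the $m$ fibers $\Sigma\cap N$ by $F_{w_1},\dots,F_{w_m}$, and call the result $\Sigma_1$. It is connected and satisfies (1).

Take $\B_j=U\times\{|z|\leq\epsilon/4\}$, with coordinates $(w,4z/\epsilon)$. In this box $\Sigma_1$ consists of the graphs of $4\varphi_0+4w_k$, and these contain all of $\Sigma_1\cap D$. This gives (2).

For small $\epsilon$, each $P_\xi$ and each $Q_\xi$ meets the fiber over a node in a single positive point. This gives (4). It also shows that all new intersections with the surfaces $D_i$, $i\in J$, are positive.

\smallskip
\emph{Step 4: cancelling the old negative points.}
Fix $i\in J$ and work in $\B_i$, where $\Sigma$ consisted of the graphs $y=\varphi(x)+c_k$. Put $b=\varphi(a)$, so that $\eta\leq|b|\leq2\eta$. Let
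\[
\tau=\frac{\epsilon}{2\lambda|b|}\geq\frac{10\epsilon}{\lambda},\qquad
\Omega=\{x\in U_i\mid |x-a|\geq\tau\},
\]
and assume that $\epsilon$ is so small that $4\tau<\rho/2$. By \eqref{eq:coord}, over $\Omega$ our graphs have been replaced by the graphs
\begin{equation}\label{eq:psi}
y=\psi(x)+c_k,\qquad\text{where}\quad
\psi(x)=\varphi(x)+\frac{\epsilon\beta(|x-a|)}{\lambda(x-a)} .
\end{equation}
On $\Omega$ we have $|\psi|\leq2\eta+2|b|\leq6\eta<\frac14$.

No other part of $\Sigma_1$ enters $\Omega\times\{|y|\leq\frac12\}$. Indeed, on each $Q_\xi$ we have $|z|<\epsilon/4<\tau$. If $\xi$ does not come from one of our graphs, then it lies outside $\B_i$. So at a point of $P_\xi$ with $|y|\leq\frac12$ we have $|w-\xi|\geq\lambda/2$, and therefore $|z|\leq2\epsilon/\lambda<\tau$.

Next we claim that $\{x\in\Omega\mid|\psi(x)|\leq\eta/4\}$ consists of two closed disks in the interior of $\Omega$, neither of which contains a node. Where $|x-a|\geq\rho$ we have $\psi=\varphi$, and we get one disk around the negative zero of $\varphi$. Where $|z|=|x-a|\leq\rho$, the inequality reads
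\[
\Big|b+\frac{\epsilon\beta(|z|)}{\lambda z}\Big|\leq\frac\eta4 .
\]
Since $\eta\leq|b|$, it forces $|z|\leq\frac83\tau$. Hence $\beta=1$, and then also $|z|\geq\frac85\tau$. We thus get a round disk, on which $\psi$ is holomorphic and has one simple zero. This zero is positive.

Choose a closed disk $\Delta\subset\operatorname{int}\Omega$ which contains no node and has both disks in its interior. Then $|\psi|>\eta/4$ on $\partial\Delta$, and $\psi$ has winding number zero there. So we can change $\psi$ in the interior of $\Delta$ to a function $\psi'$ with $\eta/4<|\psi'|<\frac14$ on all of $\Omega$.

Replace $\psi$ by $\psi'$ in \eqref{eq:psi}. Linear interpolation shows that this is an isotopy of $\Sigma_1$, supported in $\Delta\times\{|y|\leq\frac12\}$. The new graphs miss $D_i$, since $|c_k|<\eta/4$. All negative points of $\Sigma_1\cap D_i$ were on the old graphs, so none remains.

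The support of this isotopy misses $\B_j$, the other boxes, and the other surfaces of the configuration. Performing it for every $i\in J$ therefore achieves (3) and preserves (1), (2) and (4).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reflection}]
We prove the statement, more generally, for a marked surface which meets each $D_l$ with $l\notin I$ only positively. The theorem is the case $I=\emptyset$, after a small isotopy moving $\Sigma$ off the nodes.

If $[\Sigma]\cdot D_j>0$ then $j\notin I$, so all points of $\Sigma\cap D_j$ are positive and Proposition~\ref{prop:step} applies. By (2), (3) and (4), the surface $\Sigma'$ again satisfies our hypothesis. The theorem follows from (1) by induction on $\ell$.
\end{proof}

\section{The Akhmedov--Park manifolds $Z_n$}\label{sec:AP}

We first fix some terminology for this section and the next. Given a class $K$, call a connected surface $S$ \emph{tight} if
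\[
2g(S)-2=[S]^2+K\cdot[S].
\]
Let $\Coll$ be a finite collection of connected surfaces of positive genus and of square $0$ or $-1$, which meet transversely and positively, without triple points. A \emph{block} is a non-empty subcollection with connected union, other than a single surface of square $-1$. The class of a block is the sum of the classes of its members.

A block has a \emph{smoothing}, which can be taken arbitrarily close to it. Near each intersection point of two members, replace $xy=0$ by $xy=\epsilon$. Over a member $S$ containing $q$ such points, this prescribes a section of the normal bundle with $q$ simple poles. As $[S]^2+q\geq0$, we can extend it over $S$ with exactly $[S]^2+q$ zeros, all positive and in general position. The graphs of these sections form a connected surface which meets every member of $\Coll$ positively.

Resolving a positive double point lowers the Euler characteristic by $2$. Hence a connected surface obtained by resolving the intersections of positively intersecting tight surfaces is tight. In particular, the smoothing of a block of tight surfaces is tight.

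The following statement contains all the geometry that we need.

\begin{prop}\label{prop:config}
Let $X$ be $Z_n$ or $V_n$. There is a collection $\Coll$ in $X$ as above, containing a $(-1)$-configuration $D_1,\dots,D_r$, and a class $K$ with $K^2=2\chi(X)+3\sigma(X)$, such that:
\begin{enumerate}
\item[(a)] the members of $\Coll$ are tight and generate $H_2(X;\Z)$;
\item[(b)] every integral class $\alpha$ with $\alpha\cdot D_i\geq0$ for all $i$ is a sum of primitive classes of blocks;
\item[(c)] $K$ is a positive rational combination of classes of blocks of square zero.
\end{enumerate}
Within each family, a neighbourhood of $\Coll$ and the expression of $K$ in terms of $\Coll$ do not depend on $n$.
\end{prop}

\subsection{The construction}
We follow the description in \cite[Section~5]{SS}. Let $M$ be the product of a circle with the $0$-surgery on the trefoil. It is a torus bundle over a torus, with a fiber $t_1$ and a section $t_2$, both of square zero. Near another fiber there is a braided torus $t_1'$ in the class $2[t_1]$, which meets $t_2$ in two positive points.

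Blow up one of these points. Let $e$ be the exceptional sphere, and let $D_1,D_2$ be the proper transforms of $t_1',t_2$. They are tori of square $-1$ which meet in one positive point. Resolving this point gives a surface $G\subset M\#\CPb$ of genus $2$ and square $0$.

Form the normal connected sum with $\Sigma_2\times T^2$ along $G$ and $\Sigma_2\times\{pt\}$. The manifold $Z_n$ is obtained from this sum by surgeries on four tori of the form $\gamma\times\gamma'$ in $\Sigma_2\times(T^2\setminus\text{disk})$. Only the surgery coefficients depend on $n$.

The gluing matches the meridians of $G$ with the boundaries of the punctured tori $\{p\}\times(T^2\setminus\text{disk})$. If $p$ avoids the curves $\gamma$, such a punctured torus survives the surgeries. After an isotopy of the gluing map, any finite set of meridians of $G$ therefore bounds disjoint punctured tori on the other side. So a surface meeting $G$ in $q$ positive points gives rise to a surface in $Z_n$ with the same square and with $q$ more handles. We call this process \emph{capping}.

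\subsection{A triangle of $(-1)$-surfaces}

\begin{proof}[Proof of Proposition~\ref{prop:tori}]
The usual resolution of $D_1\cup D_2$ is isotopic to the smoothing of the block $\{D_1,D_2\}$: scale the two sections down to zero away from the node. So we may take this smoothing as $G$. Over each $D_i$ it is the graph of a section with one pole and no zero. Thus $G$ is disjoint from $D_1\cup D_2$, and both tori survive in $Z_n$. Their classes differ, since $D_1^2=-1$ and $D_1\cdot D_2=1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:config} for $Z_n$]
Take $G$ as in the previous proof. The sphere $e$ meets each of $D_1,D_2$ once and meets $G$ twice, always positively. Capping it gives a surface $D_3$ of genus $2$ and square $-1$. The surfaces $D_1,D_2,D_3$ form a $(-1)$-configuration in which any two are neighbours.

The fiber $t_1$ misses $D_1$ and $e$, and meets each of $D_2$ and $G$ in one positive point. Capping it gives a surface $B$ of genus $2$ and square $0$, which meets the configuration in a single positive point, lying on $D_2$. Let $\Coll=\{D_1,D_2,D_3,B\}$.

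In the notation of \cite{SS} we have $D=D_3$, $C=D_2+D_3$ and $A=D_1+D_2$. The classes $B,C$ form a hyperbolic pair orthogonal to $D$. Hence $B,C,D$ is a basis of $H_2(Z_n;\Z)\cong\Z^3$, and computing intersection numbers gives
\[
D_1=2B-D,\qquad D_2=C-D .
\]
Put
\[
K=4B+2C-3D=\tfrac32A+B+\tfrac12C .
\]
Then $K^2=7$, and $K$ takes the values $1,1,3,2$ on $D_1,D_2,D_3,B$. This proves (a) and (c).

For (b), note that a class $\alpha$ is determined by the triple $(l_1,l_2,l_3)$, where $l_i=\alpha\cdot D_i$, and that $l_1+l_3=2\alpha\cdot B$ is even. The blocks
\[
D_1+D_2,\qquad D_2+D_3,\qquad B,\qquad B+D_2
\]
have primitive classes, with triples
\[
(0,0,2),\qquad(2,0,0),\qquad(0,1,0),\qquad(1,0,1).
\]
Every non-negative triple with $l_1+l_3$ even is a sum of these.
\end{proof}

\section{The Baldridge--Kirk manifolds $V_n$}\label{sec:BK}

The manifolds $V_n$ are built in the same way from a different surface, see \cite{BK} and \cite[Section~6]{SS}. One resolves the intersection of $t_1$ and $t_2$, and then blows up two points of the resulting surface. This gives $G\subset M\#2\CPb$, of genus $2$ and square $0$. The normal connected sum with $\Sigma_2\times T^2$ and the four torus surgeries are of the same kind as before, so capping is again available.

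\begin{proof}[Proof of Proposition~\ref{prop:config} for $V_n$]
Choose trivializations of the normal bundles of $t_1$ and $t_2$, whose normal coordinates $x$ and $y$ form a chart near $t_1\cap t_2$. Resolve $xy=0$ to
\[
xy=\epsilon\,\beta(|x|^2+|y|^2),
\]
where $\beta$ is a non-increasing cutoff function equal to $1$ near $0$. For small $x_0\neq0$, the parallel copy $\{x=x_0\}$ of $t_1$ meets the resolved surface in exactly one point. The same holds for the parallel copies $\{y=y_0\}$ of $t_2$.

Blow up two points $(x_1,y_1)$ and $(x_2,y_2)$ of the resolved surface, chosen in the interior of the region where $\beta=1$. Let $e_1,e_2$ be the exceptional spheres. At $(x_k,y_k)$ the three curves $x=x_k$, $y=y_k$ and $xy=\epsilon$ are complex and pairwise transverse. Hence the proper transforms of the four tori $\{x=x_k\}$, $\{y=y_k\}$ have square $-1$ and miss $G$.

Each $e_k$ meets $G$ once, so capping turns it into a torus of square $-1$. In the cyclic order
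\[
e_1,\quad\{x=x_1\},\quad\{y=y_2\},\quad e_2,\quad\{x=x_2\},\quad\{y=y_1\},
\]
we obtain six tori $D_1,\dots,D_6$ of square $-1$ in $V_n$. Consecutive ones meet in one positive point, and the other pairs are disjoint. Let $\Coll$ be this hexagon, with indices taken modulo $6$.

The classes $D_1+D_2$ and $D_3+D_4$ form a hyperbolic pair orthogonal to $D_1$ and $D_4$. So these four classes are a basis of $H_2(V_n;\Z)\cong\Z^4$. Put
\[
K=(D_1+D_2)+(D_3+D_4)+(D_5+D_6).
\]
Then $K\cdot D_i=1$ for all $i$, and $K^2=6$. This proves (a) and (c).

The block $D_i+D_{i+1}$ pairs to $1$ with the opposite tori $D_{i-1}$ and $D_{i+2}$, and to $0$ with the others. In particular $D_i+D_{i+1}=D_{i+3}+D_{i+4}$ in homology. Therefore the numbers $l_i=\alpha\cdot D_i$ satisfy
\[
l_1-l_4=l_3-l_6=l_5-l_2 .
\]
Call this common value $d$. After shifting the indices we may assume that $d\geq0$.

The block $D_6+D_1+D_2$ pairs to $1$ with $D_1,D_3,D_5$, and to $0$ with the others. Comparing intersection numbers gives
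\[
\alpha=d(D_6+D_1+D_2)+l_4(D_2+D_3)+l_6(D_1+D_2)+l_2(D_3+D_4).
\]
The four blocks have primitive classes, so (b) follows.
\end{proof}

\section{Classes of non-negative square}\label{sec:nonneg}

From now on $X$ is $Z_n$ or $V_n$, and $\Coll$ and $K$ are as in Proposition~\ref{prop:config}. Note that $K\cdot D_i=2g_i-1>0$. The class of a block pairs non-negatively with every member of $\Coll$ and positively with $K$, so it lies in the forward cone. We first check that $K$ is the class named in the introduction.

\begin{lem}\label{lem:basic}
The basic classes of $X$ are $\pm K$. In particular, $X$ has simple type.
\end{lem}

\begin{proof}
Let $c$ be a basic class. Apply Theorem~\ref{thm:adj} to the smoothing of a block $F$ of square zero. Since this smoothing is tight, we get $|c\cdot F|\leq K\cdot F$. By (c), it follows that $|c\cdot K|\leq K^2$.

On the other hand $c^2\geq K^2$, and $K^\perp$ is negative definite. Hence $c=\pm K$. The set of basic classes is non-empty and symmetric, so both signs occur.
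\end{proof}

\begin{lem}\label{lem:nef}
Suppose that $\alpha\neq0$ and $\alpha\cdot D_i\geq0$ for all $i$. Then $\alpha$ lies in the forward cone, and it has a tight representative which meets every $D_i$ positively.
\end{lem}

\begin{proof}
By (b) we can write $\alpha=\gamma_1+\dots+\gamma_p$, where the $\gamma_k$ are primitive classes of blocks. This gives the first claim. If $p=1$, take the smoothing of the block.

Suppose that $p\geq2$ and that the summands are pairwise orthogonal. By the light cone lemma they are all equal, and of square zero. The smoothing $S$ of $\gamma_1$ has positive genus and trivial normal bundle. Choose $\theta\colon S\to S^1$ which is onto on $\pi_1$. Then
\[
\{(q,z)\mid z^p=\epsilon\,\theta(q)\}\subset S\times D^2
\]
is a connected, unbranched $p$-fold cover of $S$. It is tight, and for small $\epsilon$ it meets every $D_i$ positively.

In the remaining case we may assume that $\gamma_1\cdot\gamma_2>0$. By the light cone lemma, each $\gamma_k$ with $k\geq2$ then pairs positively with $\gamma_1+\dots+\gamma_{k-1}$. Suppose that this partial sum has a tight representative $\Sigma$ which meets every member of $\Coll$ positively, in general position. A sufficiently close smoothing of the block $\gamma_k$ meets $\Sigma$ positively, in a non-empty set of points which lie on no member of $\Coll$. Resolving these points gives a tight representative of the next partial sum, again meeting every member of $\Coll$ positively. The lemma follows by induction.
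\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Changing the sign of $\alpha$ if necessary, we may assume that it lies in the forward cone. Then $\alpha^2+K\cdot\alpha>0$. By Lemma~\ref{lem:basic} and Theorem~\ref{thm:adj}, every representative of positive genus satisfies $2g-2\geq\alpha^2+K\cdot\alpha$. This excludes tori, and hence also spheres, to which a trivial handle could be added. It remains to find a tight representative.

If $\alpha\cdot D_i<0$ for some $i$, replace $\alpha$ by $R_i(\alpha)$. The new class lies in the forward cone and pairs positively with $D_i$. It satisfies
\[
0<K\cdot R_i(\alpha)=K\cdot\alpha+2(\alpha\cdot D_i)(2g_i-1)<K\cdot\alpha .
\]
So after finitely many steps we reach a non-zero class $\alpha_0$ with $\alpha_0\cdot D_i\geq0$ for all $i$.

Let $\Sigma$ be the representative of $\alpha_0$ given by Lemma~\ref{lem:nef}. Read backwards, our reflections form a sequence $\alpha_0,\dots,\alpha_\ell=\alpha$ as in Theorem~\ref{thm:reflection}, and
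\begin{equation}\label{eq:telescope}
2\sum_t m_t(2g_{i_t}-1)=K\cdot\alpha-K\cdot\alpha_0 .
\end{equation}
Since $\alpha_0^2=\alpha^2$, that theorem gives a representative of $\alpha$ whose genus $g$ satisfies
\[
2g-2=(\alpha_0^2+K\cdot\alpha_0)+(K\cdot\alpha-K\cdot\alpha_0)=\alpha^2+K\cdot\alpha . \qedhere
\]
\end{proof}

\begin{rem}
In \cite[Section~5]{SS} the genera of the classes $B+C+D$, $B+C-D$ and $B+2C+D$ of $Z_1$ are placed in the intervals $[6,7]$, $[3,5]$ and $[9,10]$. By Theorem~\ref{thm:main} they are $6$, $3$ and $9$, in every $Z_n$.
\end{rem}

\section{Classes of negative square}\label{sec:neg}

A class of negative square cannot be reflected into the cone of Lemma~\ref{lem:nef}. Instead we reflect it to a short class, and start from an arbitrary representative of that class. The next lemma bounds the resulting loss independently of the number of reflections.

\begin{lem}\label{lem:stray}
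In Theorem~\ref{thm:reflection}, allow $\Sigma$ to have a total of $\nu$ negative intersection points with the surfaces $D_i$. Then $\alpha_\ell$ has a connected representative of genus at most
\[
g(\Sigma)+\nu^2+\sum_{t=1}^\ell m_t(2g_{i_t}-1).
\]
\end{lem}

\begin{proof}
For a surface marked by $I$, call a negative intersection point with some $D_l$, $l\notin I$, \emph{stray}. We start with the empty marking and maintain the following condition:
\begin{itemize}
\item[$(*)$] if $D_l$ contains a stray point, then at least half of the positive intersection points on $D_l$ lie outside the boxes.
\end{itemize}
Proposition~\ref{prop:step} preserves $(*)$ and creates no stray points.

Suppose that the next reflection is in $D_j$. The current class pairs positively with $D_j$, so $j\notin I$. If $D_j$ has no stray point, we apply Proposition~\ref{prop:step}. If it has $\nu_j>0$ stray points, we first remove them as follows.

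If at least $\nu_j$ positive points on $D_j$ lie outside the boxes, join each stray point to one of them. Use disjoint arcs in $D_j$ which avoid the boxes, the nodes and the other intersection points. Tubing along these arcs adds $\nu_j$ to the genus and leaves the marking intact.

Otherwise, by $(*)$, fewer than $\nu_j$ intersection points on $D_j$ lie in boxes. So the boxes meeting $D_j$ contain fewer than $\nu_j$ graphs in total. Delete these boxes from the marking. This creates fewer than $\nu_j$ new stray points. Condition $(*)$ still holds, because the surfaces carrying the new stray points meet none of the remaining boxes. Now no box meets $D_j$, and $D_j$ has more positive than negative points, so we can tube as before.

In both cases the genus grows by at most the current total number of stray points, and this total strictly decreases. Hence all the tubes together add at most $\nu+(\nu-1)+\dots+1\leq\nu^2$ to the genus.
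\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
The lower bound follows from Lemma~\ref{lem:basic} and Theorem~\ref{thm:adj}, after adding a trivial handle if the representative is a sphere.

For the upper bound, let $\alpha^2=-s<0$ and assume that $K\cdot\alpha\geq0$. All constants below depend only on the lattice and on a neighbourhood of $\Coll$, and hence not on $n$.

The sets
\[
\{\gamma\in H_2(X;\R)\mid K\cdot\gamma=1,\ \gamma^2\geq-\epsilon\}
\]
are compact. For $\epsilon=0$ each function $\gamma\mapsto K\cdot R_i(\gamma)$ is positive on this set, so the same is true for some $\epsilon>0$. Thus there is a constant $\Lambda_1$ such that $K\cdot\alpha>\Lambda_1\sqrt s$ implies $K\cdot R_i(\alpha)>0$ for all $i$.

By Lemma~\ref{lem:nef}, a class of negative square pairs negatively with some $D_i$. Reflecting in this $D_i$ lowers its pairing with $K$. We repeat this as long as the pairing with $K$ exceeds $\Lambda_1\sqrt s$, and arrive at a class $\alpha_0$ with
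\[
\alpha_0^2=-s,\qquad 0\leq K\cdot\alpha_0\leq\Lambda_1\sqrt s .
\]

The quadratic form $2(K\cdot\gamma)^2/K^2-\gamma^2$ is positive definite. So by (a), $\alpha_0$ is a combination of members of $\Coll$ with integer coefficients of size $O(\sqrt s)$. Take the corresponding numbers of oriented push-offs of these surfaces, resolve the double points, and tube the components together. This gives a connected representative of $\alpha_0$ of genus $O(s)$, which meets the surfaces $D_i$ transversely in $O(\sqrt s)$ points.

Now run the reflections backwards. Lemma~\ref{lem:stray} and Equation~\eqref{eq:telescope} give
\[
2g_X(\alpha)\leq K\cdot\alpha+O(s),
\]
as required.

Finally, let $X=V_n$ and $\alpha^2=-1$. Then $K\cdot\alpha$ is odd, and we may assume that it is positive. Choose $i$ with $\alpha\cdot D_i<0$. We have $(\alpha-D_i)^2\geq0$ and $K\cdot(\alpha-D_i)\geq0$. So either $\alpha=D_i$, or $\alpha-D_i$ lies in the forward cone.

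In the second case $R_i(\alpha-D_i)=R_i(\alpha)+D_i$ also lies in the forward cone. Hence $K\cdot R_i(\alpha)>-1$, and by parity $0<K\cdot R_i(\alpha)<K\cdot\alpha$. The descent therefore ends at the class of some $D_i$.

This class is represented by a push-off of $D_i$, given by a section with a single negative zero. The push-off is tight, meets the neighbours of $D_i$ positively, and can be chosen to follow $D_i$. The proof of Theorem~\ref{thm:reflection} applies to this marked surface and gives a tight representative of $\alpha$, of genus $\frac12(K\cdot\alpha+1)$.

If $K\cdot\alpha>1$, this genus is minimal by Theorem~\ref{thm:adj}. If $K\cdot\alpha=1$, it equals $1$, and we must exclude a sphere. Reflection in a sphere of square $-1$ is induced by a diffeomorphism \cite{Wall}, so $K+2\alpha$ would be a basic class. This contradicts Lemma~\ref{lem:basic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:equiv}]
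Matching the members of $\Coll$ in the two manifolds defines an isometry which preserves $K$. Apply Theorems~\ref{thm:main} and~\ref{thm:negative}.
\end{proof}

\begin{rem}\label{rem:rokhlin}
If $\alpha$ is divisible by $2$, Rokhlin's inequality \cite{Rok} states that
\[
2g_X(\alpha)+b_2(X)\geq\big|\tfrac12\alpha^2-\sigma(X)\big| .
\]
In our manifolds this gives $2g_X(\alpha)\geq\frac12|\alpha^2|-6$. Applied to large even classes orthogonal to $K$, it shows that the term $\Lambda|\alpha^2|$ in Theorem~\ref{thm:negative} cannot be replaced by a sublinear one.

Combined with the lower bound of that theorem, it also gives
\[
10g_X(\alpha)\geq|K\cdot\alpha|+|\alpha^2|-24 .
\]
So on even classes of negative square, with finitely many exceptions, $g_X(\alpha)$ is comparable to $|K\cdot\alpha|+|\alpha^2|$.
\end{rem}

\end{document}
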